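# Nearly Tight Approximability of Multidimensional Knapsack, without ETH

Claude

*Autonomous unpublished manuscript*

## Abstract

We study how well $d$-*dimensional knapsack* can be approximated. Every item has a profit and a cost in each of $d$ dimensions, and we seek the most profitable set of items that respects all $d$ budgets. A polynomial-time $\Omega(1/d)$-approximation is classical. Doron-Arad, Kulik and Manurangsi obtained the ratio $\Omega(1/\sqrt d)$ when the budgets are not too large. They asked whether this ratio is achievable in general in time $f(d)\cdot n^{O(1)}$, where $n$ is the encoding size. Their lower bounds rest on Gap-ETH and ETH, which recent preprints claim to refute.

We determine the best ratio achievable in time $f(d)\cdot n^{O(1)}$ up to a factor of $\log\log d$, and thereby answer the question in the negative. Our lower bounds assume only that Subset Sum on $N$ numbers requires time $2^{\Omega(N)}$. Informally, the results are as follows.

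- No $f(d)\cdot n^{O(1)}$-time $\omega\left(\frac{\log d}{d}\right)$-approximation.
- An unconditional $2^{O(d)}\cdot n^{O(1)}$-time $\Omega\left(\frac{\log d}{d\log\log d}\right)$-approximation.
- No $n^{o(\sqrt{d/(g\log g)})}$-time $\frac1g$-approximation.
- No $(1-\varepsilon)$-approximation in time $n^{o(d^{1/2-\eta}/\varepsilon)}$, for any $\eta>0$.

The main tool is a gap-creating reduction that loses only a constant factor in the exponent. It also gives the optimal lower bound $n^{\Omega(k)}$ for gap $k$-Clique from the same gap-free assumption.

## 1 Introduction

The $0/1$-Knapsack problem asks for a most profitable set of items whose total cost fits a given budget. It has had a fully polynomial-time approximation scheme since the 1970s [IK75]. Solving it exactly appears to be much harder. Even for the special case of Subset Sum on $N$ numbers, the meet-in-the-middle bound $2^{N/2}$ [HS74] stood for fifty years, and a recent improvement [Ope26a] runs in time $O(2^{0.49N})$.

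When several resources are limited at once, one obtains the following generalization.

> **Definition 1.1 ($d$-Dimensional Knapsack).**
>
> **Input:** A set of items $I$, profits $p:I\to\mathbb N$, costs $c:I\to\mathbb N^d$, and budgets $B\in\mathbb N^d$.
>
> **Solution:** A set $S\subseteq I$ with $\sum_{i\in S}c_j(i)\le B_j$ for every $j\in[d]$.
>
> **Objective:** Maximize $p(S)=\sum_{i\in S}p(i)$.

We write $n$ for the encoding size and $W$ for the largest budget.

On the algorithmic side, there is a polynomial-time approximation scheme (PTAS) with running time $n^{O(d/\varepsilon)}$ [CHW76, FC84, CKPP00]. Bringmann, Kulik and Węgrzycki [BKW26] recently lowered the exponent to $\frac{d-1}{2\varepsilon}+O(d)$. If the exponent may not depend on $d$, the known ratio is $\Omega(1/d)$ [Sri95, CKPP00]. Doron-Arad, Kulik and Manurangsi [DKM24] gave an $\Omega(1/\sqrt d)$-approximation in time $(d\log W)^{O(d^2)}+n^{O(1)}$. This is not *fixed-parameter tractable* (FPT), that is, of the form $f(d)\cdot n^{O(1)}$, because $\log W$ can be polynomial in $n$.

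On the hardness side, [DKM24] showed under Gap-ETH that no FPT algorithm has ratio $\omega(1/\sqrt d)$. They also showed that the exponent of a PTAS must be $\tilde\Omega(d/\varepsilon)$. A later version obtains the PTAS bound from ETH (see [BKW26]). Chekuri, Quanrud and Torres [CQT20] observed that the problem is as hard to approximate as Independent Set on $d$ vertices. Their instances have only $d$ items, so they do not constrain FPT algorithms.

Two preprints now claim to refute ETH, and with it Gap-ETH [Ope26b, Cla26]; see [KPSXZ26] for an account. So the FPT ratio, which [DKM24] left open, is unresolved, and the lower bounds of [DKM24] need a new foundation. This leads to our main question:

> *What is the best ratio that an FPT algorithm can achieve for $d$-dimensional knapsack, and can it be established without ETH?*

### 1.1 Our Results

We answer this question up to a factor of $\log\log d$. The *Subset Sum Hypothesis* (SSH) states that Subset Sum requires time $2^{\Omega(N)}$. Most of our lower bounds need only the weaker *Quadratic Hypothesis* (QH), which says the same about a single quadratic equation over the integers in $N$ Boolean variables. Both are stated in Section 2. Both follow from randomized ETH, and neither is known to be affected by its claimed refutation.

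**Theorem 1.2.** *Assuming QH, for every $a\ge1$ there are $\rho,d_0>0$ such that, for every $d\ge d_0$, no $O(n^a)$-time algorithm is a $\frac{\rho\log d}{d}$-approximation for $d$-dimensional knapsack.*

Since $d$ is fixed here, the theorem excludes every FPT algorithm with ratio $\omega(\frac{\log d}{d})$. To our knowledge, nothing beyond $1/\sqrt d$ was known even under Gap-ETH. The bound is almost attained by the following algorithm.

**Theorem 1.3.** *There is a $2^{O(d)}\cdot n^{O(1)}$-time $\Omega\left(\frac{\log d}{d\log\log d}\right)$-approximation algorithm for $d$-dimensional knapsack.*

**Ratio versus Running Time.** Theorem 1.2 is one end of a trade-off. The other end is an $n^{\Omega(\sqrt d)}$ bound for every constant ratio, which [DKM24, Theorem 1.3] derived from Gap-ETH.

**Theorem 1.4.** *Assuming QH, there are $\zeta,C>0$ such that, for all integers $g\ge2$ and $d\ge Cg\log g$, no algorithm with running time $O\big(n^{\zeta\sqrt{d/(g\log g)}}\big)$ is a $\frac1g$-approximation for $d$-dimensional knapsack.*

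**Approximation Schemes.** We also show that a power of $d$ must multiply $1/\varepsilon$ in the exponent of a PTAS.

**Theorem 1.5.** *Assuming SSH, for every $\eta>0$ there are $\zeta,d_0>0$ such that, for every $d\ge d_0$ and $\varepsilon\in(0,\frac12]$, no algorithm with running time $O\big(n^{\zeta d^{1/2-\eta}/\varepsilon}\big)$ is a $(1-\varepsilon)$-approximation for $d$-dimensional knapsack.*

For example, taking $\varepsilon=1/d$ rules out time $f(d,\varepsilon)\cdot n^{O(d+1/\varepsilon)}$. We do not recover the full exponent $\tilde\Omega(d/\varepsilon)$ of [DKM24].

**Clique and 2-CSP.** The reduction behind Theorem 1.4 also gives optimal exponents for two basic gap problems.

**Theorem 1.6.** *Assuming QH, there are $\zeta,k_0>0$ such that, for all integers $T\ge k\ge k_0$, no $O(n^{\zeta k})$-time algorithm performs either of the following tasks.*

1. *Distinguish graphs with a clique of size $T$ from graphs with no clique of size $k$.*
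2. *Distinguish satisfiable 2-CSP instances on $k$ variables from those in which every assignment violates at least $1/16$ of the constraints.*

The first bound was proved under Gap-ETH in [CCK+17]. Under ETH, a line of work [LRSW23, GLRSW24, BKM25] following Lin [Lin21] reached the exponent $k/\operatorname{polylog}k$ for constant gaps. Our proof of Theorem 1.2 needs the linear exponent to reach the order $\frac{\log d}{d}$.

### 1.2 Technical Contribution

The reduction of [DKM24] has $K$ classes of items and spends two dimensions on every pair of classes. Hence $d=K^2$, and the gap cannot exceed $\sqrt d$. We use exponentially large numbers to compare one item with all others in a single dimension. An item that assigns the value $a$ to a variable leaves slack $K(K+1)^a$, and an item that assigns it $a'$ consumes $(K+1)^{a'}$. A class then needs only two dimensions for each variable it reads. This extends the one-constraint-per-vertex construction of [CQT20].

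For a gap of order $d/\log d$, a class may read only $O(\log d)$ variables. We therefore need a constant-gap 2-CSP whose assignments have only $O(N)$ bits in total. We obtain it by splitting a Boolean vector into shares with an erasure code *over the integers*, built like an LT code [Lub02]. A sum of $w$ bits can be written with $\log(w+1)$ bits, and heavy rows are rare, so the code has constant overhead. Integer decoding makes every quadratic form a sum of terms that each depend on two shares. These terms are short numbers and can be guessed, as in the reduction of Abboud, Lewi and Williams [ALW14]. Even the condition that an integer vector is Boolean is one quadratic equation, $\sum_i x_i(x_i-1)=0$.

For Theorem 1.5 we arithmetize Subset Sum in the style of [BFLS91]. The resulting checks are linear or coordinatewise, so each can be spread over many items. They are then packed into few dimensions with the gadget of [KS10], as in the dimension embedding of [DKM24].

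Our algorithm uses ranks in place of rounded costs. If many items of an optimal solution have nearly the same rank in some dimension, we guess this rank and discard most of the input. Otherwise, coarse rank information separates the large item of a dimension from almost all other items of the solution.

**Organization.** Section 2 gives definitions and hypotheses. Sections 3 and 4 present the two reductions to knapsack, and Section 5 derives the lower bounds. Section 6 contains the algorithm and Section 7 lists open questions. The reduction to 2-CSP is proved in Appendix A.

## 2 Preliminaries

**Basic definitions.** Let $[t]=\{1,\dots,t\}$. Logarithms are binary. An $\alpha$-approximation returns a solution of profit at least $\alpha\cdot\mathrm{OPT}$. We abbreviate $d$-dimensional knapsack as $d$-VK. An instance can be padded with unused dimensions.

In every reduction, all parameters other than $N$ are fixed and $N$ is sufficiently large in terms of them. Constants hidden in exponents are absolute unless marked by a subscript.

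**Hypotheses.** The *Quadratic Equation* problem (QE) is as follows. Given $\tau\in\mathbb Z$ and $J\in\mathbb Z^{N\times N}$ with entries of absolute value at most $2^{\sqrt N}$, decide whether $x^\top Jx=\tau$ for some $x\in\{0,1\}^N$.

**Conjecture 2.1 (SSH).** *There are $\delta,a>0$ such that no randomized $O(2^{\delta N})$-time algorithm decides Subset Sum on $N$ integers of at most $N^a$ bits.*

**Conjecture 2.2 (QH).** *There is $\delta>0$ such that no randomized $O(2^{\delta N})$-time algorithm decides QE.*

Randomized ETH implies SSH by the sparsification lemma [IPZ01] and the textbook reduction to Subset Sum. QH also holds if Max-Cut on $N$ vertices requires randomized time $2^{\Omega(N)}$: take $J$ to be the Laplacian and try every $\tau$. The reported subexponential algorithms concern formulas of bounded width. We know of no way to encode either of our problems by such formulas with $O(N)$ variables.

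**Lemma 2.3.** *Let $1\le\ell\le7\sqrt N$. From a Subset Sum instance as in Conjecture 2.1, one can generate $(N+1)^\ell$ systems of $\ell$ linear equations in $N$ Boolean variables, in randomized polynomial time per system. All coefficients and right-hand sides are integers between $0$ and $(N+1)2^{\lceil 2N/\ell\rceil}$. With probability $1-o(1)$, the instance is solvable if and only if one of the systems is.*

*Proof.* Let the instance be $\sum_i a_ix_i=\tau$. Choose independent uniformly random primes $p_1,\dots,p_\ell\le2^{\lceil2N/\ell\rceil}$. If $x$ is not a solution, then $\sum_ia_ix_i-\tau$ has $N^{O(1)}$ prime factors. So all the $p_j$ divide it with probability at most $(N^{O(1)}2^{-2N/\ell})^\ell=2^{-2N+o(N)}$. With probability $1-o(1)$ this happens for no such $x$. For each $(q_1,\dots,q_\ell)\in\{0,\dots,N\}^\ell$, output the system
$$\sum_i(a_i\bmod p_j)\,x_i=(\tau\bmod p_j)+q_jp_j\qquad(j\in[\ell]).\qquad\blacksquare$$

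**Corollary 2.4.** *SSH implies QH.*

*Proof.* Take $\ell=\lceil6\sqrt N\rceil$, which gives $2^{o(N)}$ systems. Replace each system by the condition that its squared residuals sum to zero. Move the linear terms to the diagonal using $x_i=x_i^2$. The coefficients have absolute value at most $N^{O(1)}2^{2\sqrt N/3}\le2^{\sqrt N}$. $\blacksquare$

**2-CSP.** A *complete 2-CSP* has variables $[T]$, an alphabet $\Sigma$, and a set of allowed label pairs for every two variables. The following theorem is proved in Appendix A.

**Theorem 2.5.** *For all integers $T\ge r\ge12$, there is a $2^{O(N/r)}$-time reduction from QE to complete 2-CSP on $T$ variables with the following properties.*

1. **(Alphabet)** $|\Sigma|\le2^{O(N/r)}$.
2. **(Completeness)** *If the equation is solvable, some assignment satisfies all constraints.*
3. **(Soundness)** *Otherwise, for every set $V$ of at least $r$ variables, every assignment to $V$ violates at least $|V|^2/32$ constraints inside $V$.*

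## 3 A Reduction from 2-CSP to $d$-Dimensional Knapsack

This section gives the reduction used for Theorems 1.2 and 1.4.

**Lemma 3.1.** *Let $g\ge2$ and $t\ge1$ be integers, and let $R=128t^2$. There is a reduction from QE to $d$-VK with the following properties.*

1. $d\le C_1t^2g\log g$ *for an absolute constant $C_1$.*
2. *The running time and the output size are $2^{O(N/t)}$.*
3. **(Completeness)** *If the equation is solvable, then $\mathrm{OPT}\ge gR$.*
4. **(Soundness)** *Otherwise, $\mathrm{OPT}<R$.*

As in [FGLSS96, CCK+17], the items will be satisfying assignments to small sets of variables. We need a disperser-like property for pairs. A family of sets *covers* a pair if one of its members contains both elements.

**Lemma 3.2.** *Let $s=\lceil2^{15}\ln(2eg)\rceil$, $T=st$, and $K=gR$. There are sets $S_1,\dots,S_K\subseteq[T]$ of size $s$ such that any $R$ of them leave fewer than $T^2/32$ pairs uncovered.*

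*Proof.* Split $[T]$ into $s$ groups of size $t$. Each $S_i$ independently takes one uniformly random element from every group. Fix $R$ indices and reveal their sets one at a time.

Suppose that at least $T^2/32$ pairs are uncovered before some step. At most $T^2/(2s)\le T^2/64$ pairs lie inside groups. Each other pair is covered by the next set with probability $1/t^2$. So the expected number of newly covered pairs is at least $s^2/64$. Changing one of the $s$ choices changes this number by at most $s$. By McDiarmid's inequality, the number is below $s^2/128$ with probability at most $e^{-s/2^{13}}$. Call such a step *unlucky*.

At most $64t^2=R/2$ steps can each cover $s^2/128$ or more new pairs. Hence, if at least $T^2/32$ pairs remain uncovered at the end, then at least $R/2$ steps were unlucky. This has probability at most $2^Re^{-sR/2^{14}}$. A union bound over the $\binom KR\le(eg)^R$ choices of indices completes the proof. $\blacksquare$

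*Proof of Lemma 3.1.* Find the sets of Lemma 3.2 by exhaustive search. Apply Theorem 2.5 with $r=T$, and identify $\Sigma$ with $[\sigma]$. For a partial assignment $\varphi$, write $\varphi^+(v)=\varphi(v)$ and $\varphi^-(v)=\sigma+1-\varphi(v)$. Let $\Lambda=K+1$. The instance is defined as follows.

- There is an item $(i,\varphi)$ of profit $1$ for every $i\in[K]$ and every $\varphi:S_i\to\Sigma$ that satisfies all constraints inside $S_i$.
- There are two dimensions $(i,v,+)$ and $(i,v,-)$ for every $i\in[K]$ and $v\in S_i$. Each has budget $B=2\Lambda^{\sigma+1}$.
- The costs are
$$c_{(i,v,\pm)}(i',\varphi)=\begin{cases}B-K\Lambda^{\varphi^\pm(v)}&\text{if }i'=i,\\ \Lambda^{\varphi^\pm(v)}&\text{if }i'\ne i\text{ and }v\in S_{i'},\\0&\text{otherwise.}\end{cases}$$

We have $d=2Ks=O(t^2g\log g)$. There are at most $K\sigma^s$ items, and every number has $O(\sigma\log K)$ bits. Since $\sigma\le2^{O(N/(st))}$, the size and the running time are $2^{O(N/t)}$.

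**(Completeness)** Let $\varphi$ satisfy all constraints, and take the $K$ items $(i,\varphi|_{S_i})$. With $a=\varphi^\pm(v)$, their total cost in dimension $(i,v,\pm)$ is at most $B-K\Lambda^a+(K-1)\Lambda^a\le B$.

**(Soundness)** Consider a solution with at least $R$ items. An item $(i,\varphi)$ costs more than $B/2$ in the dimensions $(i,v,\pm)$, so the chosen items have distinct indices.

Let $(i,\varphi)$ and $(i',\psi)$ be two of them, and let $v\in S_i\cap S_{i'}$. Feasibility in dimension $(i,v,\pm)$ gives
$$\Lambda^{\psi^\pm(v)}\le K\Lambda^{\varphi^\pm(v)}<\Lambda^{\varphi^\pm(v)+1}.$$
Using both signs, $\psi(v)=\varphi(v)$. Thus the chosen partial assignments extend to a single assignment of $[T]$. It satisfies the constraint of every covered pair, so it violates fewer than $T^2/32$ constraints. By Theorem 2.5, the equation is solvable. $\blacksquare$

## 4 A Reduction from Subset Sum to VK with Varying Error

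The second reduction starts from the systems of Lemma 2.3. The parameter $h$ controls the dimension, and $t$ controls the error.

**Lemma 4.1.** *For every integer $m\ge3$ there is $\theta>0$ such that the following holds for all integers $h\ge2$ and $t\ge1$. Let $k=h^m$ and $q=4h$. A system of $k$ linear equations in $N$ Boolean variables, whose data are $O(N/k)$-bit integers, can be reduced to a $d$-VK instance with the following properties.*

1. $d=4mq^{2m-1}$.
2. *The running time and the output size are $2^{O_m(hN/(kt))}$.*
3. **(Completeness)** *If the system is solvable, then $\mathrm{OPT}\ge tq^{2m}$.*
4. **(Soundness)** *Otherwise, $\mathrm{OPT}<\big(1-\frac{\theta}{qt}\big)tq^{2m}$.*

We first record a testing lemma. A *product code* on $[q]^D$ is a space $V_1\otimes\dots\otimes V_D$, where each $V_l$ is a linear space of rational polynomials of degree less than $q/2$, evaluated on $[q]$. A vector-valued function is a *codeword* if each of its coordinates lies in this space.

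By induction on $D$, distinct codewords differ on more than a $2^{-D}$ fraction of the points. A line in direction $l$ is *valid* for a function if every coordinate of the restriction to that line lies in $V_l$.

The proof below follows the tensor-testing arguments of [BS06, Vid15].

**Lemma 4.2.** *For every $D$ and $\kappa>0$ there is $\theta>0$, depending only on $D$ and $\kappa$, such that the following holds for every product code. If $f:[q]^D\to\mathbb Q^b$ has at most a $\theta$ fraction of invalid lines in each direction, then $f$ agrees with a codeword on all but a $\kappa$ fraction of the points.*

*Proof.* We use the following gluing step. Suppose we have codewords on the hyperplanes with first coordinate in $A$, and on those with second coordinate in $A'$. Suppose also that they agree on all intersections and that $|A'|\ge q/2$. There is a linear map $L:\mathbb Q^{A'}\to V_2$ with $L(v|_{A'})=v$ for all $v\in V_2$. Applying $L$ along the second axis to the second family gives a codeword on $[q]^D$. This codeword extends every member of the first family.

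We now induct on $D$. The case $D=1$ is trivial. For $D=2$, glue the valid lines.

Let $D\ge3$, and let $o(1)$ denote quantities that tend to $0$ with $\theta$, uniformly in $q$ and $b$. By Markov's inequality and induction, all but an $o(1)$ fraction of the axis-parallel hyperplanes carry a codeword that is $o(1)$-close to $f$. By Markov's inequality again, for all but an $o(1)$ fraction of the non-parallel pairs of hyperplanes, both codewords differ from $f$ on less than a $2^{-D}$ fraction of the intersection. Two such codewords agree on the whole intersection.

Call a hyperplane perpendicular to axis 1 or 2 *good* if it carries such a codeword, and this codeword agrees with those of at least $3q/4$ hyperplanes perpendicular to axis 3. All but an $o(1)$ fraction are good. The codewords of two non-parallel good hyperplanes agree on their intersection for at least $q/2$ values of the third coordinate, and hence for all values. Gluing the good hyperplanes gives a codeword that is $o(1)$-close to $f$. $\blacksquare$

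Pad $N$ to a multiple of $kt$. Let $b=N/k$ and $H=[h]^m$, and write the system as
$$\sum_{\alpha\in H}\langle a_{\alpha,\beta},x_\alpha\rangle=\tau_\beta\quad(\beta\in H),\qquad x_\alpha\in\{0,1\}^b.$$
Let $D=2m$, and let $\Omega=[q]^m\times[q]^m$ with points $(\alpha,\beta)$.

A hat denotes the interpolating polynomial with individual degrees less than $h$. The Lagrange polynomials for the nodes $1,\dots,h$ take integer values of size $2^{O(h)}$ on $[q]$, since these values are signed products of two binomial coefficients. Thus interpolation preserves integrality and enlarges values by a factor of at most $2^{O_m(h)}$.

We use the following product codes on $\Omega$, where $l\in[m]$.

- $\mathcal X$ consists of the polynomials in $\alpha$ alone with individual degrees less than $h$.
- $\mathcal W_l$ consists of the polynomials with individual degrees less than $2h$ that vanish whenever $\alpha_l\in[h]$.
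- $\mathcal Z_l$ consists of the polynomials with individual degrees less than $2h$ whose sum over $\alpha_l\in[h]$ is identically zero.

Consider functions $x,w_1,\dots,w_m:\Omega\to\mathbb Q^b$ and $z_1,\dots,z_m:\Omega\to\mathbb Q$. With $\circ$ denoting the coordinatewise product, we impose the pointwise identities
$$x\circ x-x=\sum_lw_l,\tag{1}$$
$$k^2\langle\hat a,x\rangle-k\hat\tau=\sum_lz_l.\tag{2}$$

**Claim 4.3.** *If the system is solvable, then (1) and (2) hold everywhere for some integer-valued codewords $x,w_l,z_l$ of $\mathcal X,\mathcal W_l,\mathcal Z_l$. The entries of $x$ and $w_l$ have $O_m(h)$ bits, and those of $z_l$ have $O(b)$ bits. Conversely, if codewords of these codes satisfy (1) and (2) on more than a $1-2^{-D}$ fraction of $\Omega$, then the system is solvable.*

*Proof.* Let $x$ be the interpolant of a solution. Let $P_l$ be the operator that replaces each line in direction $l$ by the interpolant of its values on $[h]$. The function $f=x\circ x-x$ vanishes for $\alpha\in H$, so $P_m\cdots P_1f=0$. Hence the functions
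$$w_l=(\mathrm{Id}-P_l)P_{l-1}\cdots P_1f\in\mathcal W_l$$
sum to $f$.

For (2), let $f$ be its left side, and use the same formula with $P_l$ replaced by averaging over $\alpha_l\in[h]$. The average of $f$ over $\alpha\in H$ has individual degrees less than $h$ in $\beta$ and vanishes for $\beta\in H$, so it is zero. All the averages are integers because $h^m$ divides the values of $f$. The size bounds follow from these formulas.

Conversely, both sides of each identity have individual degrees less than $q/2$, so the identities hold on all of $\Omega$. For $\alpha\in H$, identity (1) shows that $x(\alpha)$ is Boolean. For $\beta\in H$, summing (2) over $\alpha\in H$ gives the equation indexed by $\beta$. $\square$

*Proof of Lemma 4.1.* Let $\kappa=2^{-D}/(2m+3)$, and take $\theta\le\kappa$ from Lemma 4.2.

Each point of $\Omega$ has $t$ *slots*. An item of the $u$-th slot has profit $1$ and specifies the following data for that point.

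- The $u$-th group of $b/t$ coordinates of $x,w_1,\dots,w_m$. These are integers within the bounds of Claim 4.3 that satisfy (1).
- The $u$-th digit of each $z_l$, in a signed expansion with $t$ digits and base $2^{O(b/t)}$.

Each slot has $2^{O_m(hb/t)}$ items.

For an axis-parallel line $\ell$, let $I_\ell$ be the set of items in its $qt$ slots. Consider three conditions on a set $S$ of items:

- $S$ has exactly one item in each slot of $\ell$.
- Identity (2) holds at every point of $\ell$.
- The line $\ell$ is valid for each of $x,w_l,z_l$.

Together these form $N^{O(1)}$ linear equations in the indicator vector of $S\cap I_\ell$, with integer coefficients of $N^{O(1)}$ bits. Multiply the equations by successive powers of an integer larger than twice any possible residual, and add them. This gives one equivalent equation
$$\sum_{i\in S\cap I_\ell}e_\ell(i)=e^*_\ell,\tag{3}$$
whose data still have $N^{O(1)}$ bits.

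Let $M$ exceed all $|e_\ell(i)|$ and $|e_\ell^*|$. Create two dimensions $(\ell,\pm)$ with budgets $qtM\pm e_\ell^*$. An item $i\in I_\ell$ costs $M\pm e_\ell(i)$ in these dimensions, and all other items cost $0$. There are $Dq^{D-1}$ lines, so properties 1 and 2 hold.

**(Completeness)** The codewords of Claim 4.3 select one item in every slot. These $tq^D$ items meet every budget with equality.

**(Soundness)** Let $S$ be a solution of profit at least $tq^D-\theta q^{D-1}$. Adding the two constraints of a line gives $|S\cap I_\ell|\le qt$. Call $\ell$ *full* if equality holds. Both constraints of a full line are tight, so (3) holds for it.

The lines of one direction partition the items. Hence at most a $\theta$ fraction of them are not full. Read $x,w_l,z_l$ from $S$ at the points that lie on a full line, and set them to zero elsewhere. These functions satisfy (1) and (2) outside a $\theta$ fraction of $\Omega$. By Lemma 4.2, each of the $2m+1$ functions is $\kappa$-close to a codeword. The codewords satisfy both identities outside a fraction $(2m+2)\kappa<2^{-D}$. By Claim 4.3, the system is solvable. $\blacksquare$

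## 5 Proofs of the Lower Bounds

Throughout, $\delta$ is the constant of the relevant hypothesis.

**Proof of Theorem 1.4.** Apply Lemma 3.1 with $t=\lfloor\sqrt{d/(C_1g\log g)}\rfloor$. The instance has at most $d$ dimensions. If $C$ is large enough, the reduction takes time $O(2^{\delta N})$.

A $\frac1g$-approximation returns profit at least $R$ exactly when the equation is solvable. Since $n=2^{O(N/t)}$, the assumed algorithm takes time $2^{O(\zeta N)}$. For a small enough constant $\zeta$, this contradicts QH. $\blacksquare$

**Proof of Theorem 1.2.** Let $g=\lceil d/(\rho\log d)\rceil$, so that a $\frac{\rho\log d}{d}$-approximation is also a $\frac1g$-approximation. For large $d$ we have $g\ge2$ and $d/(g\log g)\ge\rho/2$. Choose $\rho\ge2\max\{C,(a/\zeta)^2\}$ and apply Theorem 1.4. $\blacksquare$

**Proof of Theorem 1.5.** Choose $m\ge3$ with $\frac{m-2}{2m-1}\ge\frac12-\eta$, and take $\theta$ from Lemma 4.1. Let $h$ be the largest integer with $4m(4h)^{2m-1}\le d$. Then $h=\Theta_m(d^{1/(2m-1)})$. It suffices to exclude the exponent $\zeta'h^{m-2}/\varepsilon$ for some $\zeta'>0$ independent of $d$ and $\varepsilon$.

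Suppose first that $\varepsilon>\theta/(4h)$. Then $h^{m-2}/\varepsilon=O_m(h^{m-1})=O_m(\sqrt d)$. The claim follows from Corollary 2.4 and Theorem 1.4 with $g=2$.

Otherwise, let $t=\lfloor\theta/(4h\varepsilon)\rfloor\ge1$. Apply Lemma 2.3 with $\ell=h^m$, and apply Lemma 4.1 to each of the polynomially many systems. Since $\varepsilon\le\theta/(qt)$, a $(1-\varepsilon)$-approximation decides each system.

The reduction time and the instance size are $2^{O_m(\varepsilon N/h^{m-2})}$, which is at most $2^{\delta N/2}$ when $d_0$ is large. The assumed algorithm takes time $2^{O_m(\zeta'N)}$ per system. For small $\zeta'$, this contradicts SSH. $\blacksquare$

**Proof of Theorem 1.6.** Apply Theorem 2.5 with $r=k$. For the second task, use $k$ variables and note that $k^2/32\ge\binom k2/16$.

For the first task, use $T$ variables. Form the graph whose vertices are the pairs (variable, label), and join two vertices of distinct variables if their labels satisfy the constraint. This graph has a $T$-clique if the equation is solvable, and no $k$-clique otherwise.

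In both cases $n=2^{O(N/k)}$. Large $k_0$ and small $\zeta$ therefore contradict QH. $\blacksquare$

## 6 $\Omega\big(\frac{\log d}{d\log\log d}\big)$-Approximation Algorithm

We now prove Theorem 1.3. Discard the items that do not fit on their own. For an item $i$, let $\beta(i)=\{j:c_j(i)>B_j/2\}$. Following [DKM24], we separate the *bounded* items, which have $\beta(i)=\emptyset$, from the remaining *unbounded* items.

**Theorem 6.1** ([Sri95]; see [DKM24, Theorem 6.1]). *Instances in which all items are bounded admit a polynomial-time $\Omega(1/\sqrt d)$-approximation.*

**Lemma 6.2.** *Let $d$ be sufficiently large and $\lambda=\lfloor\frac{\log d}{32\log\log d}\rfloor$. Instances in which all items are unbounded admit a $\frac{\lambda}{4d}$-approximation in time $2^{O(d)}\cdot n^{O(1)}$.*

*Proof of Theorem 1.3.* Pad $d$ to a sufficiently large constant if necessary. Run the two algorithms on the two kinds of items and return the better solution. One of the two kinds contributes at least half of the optimal profit. $\blacksquare$

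### 6.1 Algorithm for Unbounded Items: Proof of Lemma 6.2

Let $Q=\lceil|I|^{1/\lambda}\rceil$. Given a set $P$ of items and a dimension $j$, sort $P$ by increasing $c_j$, breaking ties in a fixed way. Cut the sorted list into at most $Q$ consecutive *$j$-blocks*, each of size at most $\lceil|P|/Q\rceil$.

The set $I$ is the only *pool* of level $0$. For $\ell<\lambda$, the pools of level $\ell+1$ are the blocks, in all dimensions, of the pools of level $\ell$. A pool of level $\ell$ has at most $Q^{\lambda-\ell}$ items.

The algorithm works as follows.

1. Enumerate every pool $P$ and every threshold vector $\theta$ of the following form. In at most $\lambda$ *special* dimensions $j$, the value $\theta_j$ is either $0$ or the largest $j$-cost in some $j$-block of $P$. In all other dimensions, $\theta_j=B_j/(2\lambda)$.
2. Call an item $i$ *admissible* if $c_j(i)+(\lambda-1)\theta_j\le B_j$ for all $j$. Let $X(i)=\{j:c_j(i)>\theta_j\}$.
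3. Find a most profitable set of at most $\lambda$ admissible items whose sets $X(i)$ are pairwise disjoint. Use dynamic programming over the items, recording the number chosen and the union of their sets.
4. Return the best set found, or the best single item if it is better.

Every set found in Step 3 is feasible. In each dimension its costliest item is admissible, and each of its other items costs at most $\theta_j$.

Since $Q^\lambda\le2^\lambda|I|$, Step 1 has $d^{O(\lambda)}|I|^2$ choices. Each takes time $2^d\cdot n^{O(1)}$, which gives the claimed running time.

For the ratio, fix an optimal solution $S^*$. We may assume that every item has profit less than $\lambda\cdot\mathrm{OPT}/(4d)$, since otherwise a single item suffices.

The sets $\beta(i)$ for $i\in S^*$ are nonempty and disjoint. Call $i\in S^*$ *efficient* if $p(i)\ge|\beta(i)|\cdot\mathrm{OPT}/(2d)$. The efficient items have total profit at least $\mathrm{OPT}/2$. So there are at least $2d/\lambda$ of them, and each has $|\beta(i)|<\lambda/2$. Hence there is a set $A_0$ of at least $d/\lambda^2$ efficient items with the same value $|\beta(i)|=u$.

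It remains to show that, for some choice in Step 1, some $\lfloor\lambda/u\rfloor$ items of $A_0$ form a candidate in Step 3. Their profit is at least
$$\frac{\lambda}{2u}\cdot\frac{u\cdot\mathrm{OPT}}{2d}=\frac{\lambda}{4d}\cdot\mathrm{OPT}.$$

**Claim 6.3.** *There is a pool $P$ such that $A=A_0\cap P$ has at least $d^{3/4}$ items, and every block of $P$ contains fewer than $|A|/\lambda^4$ of them.*

*Proof.* Take a pool $P$ of the largest level $\ell\le\lambda$ for which $|A_0\cap P|\ge\lambda^{-4\ell}|A_0|$. Since $\lambda^{4\lambda}\le d^{1/8}$, we get $|A|\ge d^{7/8}/\lambda^2\ge d^{3/4}$. Pools of level $\lambda$ have at most one item, so $\ell<\lambda$. The bound on the blocks follows from the maximality of $\ell$. $\square$

For each dimension $j$, let $a_j$ be the $\lambda$-th last item of $A$ in the sorted order. Let $\theta_j^*$ be the largest $j$-cost in the $j$-block of $P$ just before the block of $a_j$, or $0$ if there is no such block.

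The last $\lambda$ items of $A$ fit together, and each costs at least $\theta_j^*$. Therefore
$$c_j(i)+(\lambda-1)\theta_j^*\le B_j\qquad\text{for all }i\in A.\tag{4}$$
Moreover, at most $\lambda+|A|/\lambda^4\le2|A|/\lambda^4$ items of $A$ cost more than $\theta_j^*$ in dimension $j$.

Call an ordered pair $(i,i')$ of distinct items of $A$ a *conflict* if one of the following holds.

- For some $j\in\beta(i)$, we have $c_j(i')>\theta_j^*$. There are at most $2u|A|^2/\lambda^4\le|A|^2/\lambda^3$ such pairs.
- For some $j$, both items cost more than $B_j/(2\lambda)$. Since $A$ is feasible, there are at most $4\lambda^2d$ such pairs.

A uniformly random subset of $A$ of size $\lfloor\lambda/u\rfloor$ contains a given pair with probability at most $\lambda^2/|A|^2$. Its expected number of conflicts is at most $1/\lambda+4\lambda^4/\sqrt d<1$. So some such subset $S$ has no conflict.

Declare the at most $\lambda$ dimensions in $\bigcup_{i\in S}\beta(i)$ special, with $\theta_j=\theta_j^*$. The items of $S$ meet the admissibility condition in the special dimensions by (4). They meet it in the other dimensions because there they cost at most $B_j/2$. Since $S$ has no conflict, its sets $X(i)$ are disjoint. Hence $S$ is a candidate in Step 3. $\blacksquare$

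## 7 Discussion and Open Questions

Under QH, the best FPT ratio for $d$-dimensional knapsack lies between the orders $\frac{\log d}{d\log\log d}$ and $\frac{\log d}{d}$. In particular, the dependence on $W$ in the $\Omega(1/\sqrt d)$-approximation of [DKM24] cannot be replaced by a function of $d$. It remains to close the $\log\log d$ gap, and to decide whether the ratio of Theorem 1.3 is achievable in polynomial time.

For approximation schemes, our exponent $d^{1/2-\eta}/\varepsilon$ is short of the upper bound $O(d/\varepsilon)$. The square root appears because $k$ blocks of variables must meet $k$ equations, which takes about $k^2$ checks. Can the gap be closed for fixed $d$ and $\varepsilon$ under a natural hypothesis that survives ETH?

Finally, we do not obtain our lower bounds from $\mathrm{W}[1]\ne\mathrm{FPT}$. Our code is cheap because a sum of many bit vectors has a short description. This fails for the sparse indicator vectors that encode the vertices of a clique.

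## A Hardness Results on CSPs

We prove Theorem 2.5, starting with the code.

### A.1 An Erasure Code over the Integers

The row weights and the peeling argument below follow LT codes [Lub02]. What matters for us is that decoding works over $\mathbb Z$, and that the average *logarithm* of the row weight is bounded.

**Lemma A.1.** *For all integers $T\ge r_0\ge1$, one can compute an integer $k$ and nonnegative integer matrices $G_1,\dots,G_T$, each with $k$ columns, with the following properties.*

1. **(Decoding)** *For every $R\subseteq[T]$ of size $r_0$, there are integer matrices $L_\alpha$ with $\sum_{\alpha\in R}L_\alpha G_\alpha=I_k$.*
2. **(Size)** *For every $\alpha$, the sum of $\log(1+\|v\|_1)$ over the rows $v$ of $G_\alpha$ is at most $25k/r_0$.*

*Proof.* Let $k=2^h$ for a large integer $h$, and let $u_j=k/2^j$. For each $j=0,\dots,h$, give every matrix
$$m_j=\lceil6(u_j/r_0+\ln T+h)\rceil$$
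rows of *level* $j$. Such a row is the sum of $2^j$ independent uniformly random unit vectors. The sum in property 2 is at most
$$\sum_{j=0}^hm_j(j+1)\le\frac{24k}{r_0}+(6\ln T+6h+1)(h+1)^2\le\frac{25k}{r_0}$$
when $h$ is large enough.

For property 1, fix $R$. Let $Z_j$ be the set of $i\in[k]$ such that the unit vector $e_i$ is not an integer combination of the rows of level less than $j$ in the matrices indexed by $R$. Then $|Z_0|=u_0$.

Condition on the levels below $j$, and suppose $|Z_j|\le u_j$. Fix a set $Z\supseteq Z_j$ of size $u_j$. A row of level $j$ *isolates* $i\in Z$ if exactly one of its $2^j$ draws falls in $Z$, and this draw is $i$. In that case $i\notin Z_{j+1}$. For a given row, these events are disjoint for distinct $i$, and each has probability
$$\frac{2^j}{k}\left(1-2^{-j}\right)^{2^j-1}\ge\frac1{e\,u_j},$$
where $0^0=1$.

If $|Z_{j+1}|>u_j/2$, then some subset of $Z$ of size more than $u_j/2$ contains no isolated element. This has probability at most
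$$2^{u_j}\exp\left(-\frac{r_0m_j}{2e}\right)\le T^{-r_0}e^{-h}.$$
The union bound over all $R$ and $j$ gives failure probability at most $(h+1)e^{-h}<1$. So for some outcome, $|Z_{h+1}|\le1/2$ for every $R$. Then $Z_{h+1}$ is empty, which is property 1. Such matrices can be found by exhaustive search. $\blacksquare$

### A.2 Proof of Theorem 2.5

Let $(J,\tau)$ be the QE instance. Apply Lemma A.1 with $r_0=\lfloor r/12\rfloor$, and pad $N$ to a multiple of $k^3$.

View a vector $x\in\mathbb Z^N$ as a $k\times k\times k\times(N/k^3)$ array. For a matrix $G$ and $p\in\{1,2,3\}$, let $G^{(p)}$ denote the application of $G$ along axis $p$. Operators on different axes commute.

We also view $x$ as a $k\times(N/k)$ matrix $X$, with rows indexed by the first axis. For $Q\in\{J,I_N,\mathbf1\mathbf1^\top\}$, split $Q$ correspondingly into blocks $Q_{ij}$ with $i,j\in[k]$. Then
$$x^\top Qx=\sum_{i,j\in[k]}\big(XQ_{ij}X^\top\big)_{ij}.\tag{5}$$

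A *summary* $\Gamma$ is a list of claimed values for the matrices $XQ_{ij}X^\top$. Formally, it consists of $3k^2$ matrices $\Gamma_{Q,i,j}\in\mathbb Z^{k\times k}$, with entries of absolute value at most $N^22^{\sqrt N}$. We require that, for some integer $s$,
$$\sum_{i,j}(\Gamma_{Q,i,j})_{ij}=\begin{cases}\tau&\text{if }Q=J,\\ s&\text{if }Q=I_N,\\ s^2&\text{if }Q=\mathbf1\mathbf1^\top.\end{cases}\tag{6}$$
Since $k$ is fixed, there are $2^{o(N)}$ summaries.

> **Reduction A.2 (QE → 2-CSP).**
>
> A label of the variable $\alpha\in[T]$ is a tuple $(\Gamma,y_\alpha^1,y_\alpha^2,y_\alpha^3)$. Here $\Gamma$ is a summary, and $y_\alpha^p$ is an integer array with the shape of $G_\alpha^{(p)}x$. Its entries that correspond to a row $v$ of $G_\alpha$ lie in $\{0,\dots,\|v\|_1\}$.
>
> Labels of distinct variables satisfy their constraint if they contain the same summary $\Gamma$ and the following hold for both orders $(\alpha,\beta)$ of the two variables.
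>
> (a) $G_\beta^{(p')}y_\alpha^p=G_\alpha^{(p)}y_\beta^{p'}$ for all $p\ne p'$.
>
> (b) $y_\alpha^1Q_{ij}(y_\beta^1)^\top=G_\alpha\Gamma_{Q,i,j}G_\beta^\top$ for all $Q,i,j$. Here $y_\alpha^1$ and $y_\beta^1$ are viewed as matrices with $N/k$ columns.

By property 2 of Lemma A.1, each array $y_\alpha^p$ has at most $2^{25N/r_0}$ possible values. So each variable has $2^{O(N/r)}$ labels, and the instance can be written in time $2^{O(N/r)}$. We identify the label sets with subsets of one alphabet, and let surplus labels violate every constraint.

**(Completeness)** Let $x$ be a Boolean solution. Set $y_\alpha^p=G_\alpha^{(p)}x$ and $\Gamma_{Q,i,j}=XQ_{ij}X^\top$. By (5), condition (6) holds with $s=\sum_ix_i$. Conditions (a) and (b) are immediate.

**(Soundness)** Let $V$ be a set of $m\ge r$ variables, with an assignment that violates fewer than $m^2/32$ constraints inside $V$. We show that the equation is solvable. Call two variables *neighbors* if their constraint is satisfied.

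Let $U\subseteq V$ consist of the variables that lie in fewer than $m/4$ violated constraints. Then $|V\setminus U|<m/4$. Any $\alpha,\beta\in U$, equal or not, have at least
$$m-\frac m4-2\cdot\frac m4-2=\frac m4-2\ge r_0$$
common neighbors in $U$. In particular, all labels in $U$ contain the same summary $\Gamma$.

The next claim uses the three-axis argument of [BS06].

**Claim A.3.** *There is $x\in\mathbb Z^N$ such that $y_\alpha^1=G_\alpha^{(1)}x$ for all $\alpha\in U$.*

*Proof.* Let $\alpha,\beta\in U$, and put $\Delta=G_\beta^{(2)}y_\alpha^1-G_\alpha^{(1)}y_\beta^2$. For every common neighbor $\gamma$, condition (a) gives
$$G_\gamma^{(3)}\Delta=G_\beta^{(2)}G_\alpha^{(1)}y_\gamma^3-G_\alpha^{(1)}G_\beta^{(2)}y_\gamma^3=0.$$
There are at least $r_0$ such $\gamma$, so the decoding property gives $\Delta=0$.

Now fix $R\subseteq U$ of size $r_0$, with decoding matrices $L_\beta$. Define the integer array $x=\sum_{\beta\in R}L_\beta^{(2)}y_\beta^2$. For every $\alpha\in U$,
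$$G_\alpha^{(1)}x=\sum_{\beta\in R}L_\beta^{(2)}G_\alpha^{(1)}y_\beta^2=\sum_{\beta\in R}L_\beta^{(2)}G_\beta^{(2)}y_\alpha^1=y_\alpha^1.\qquad\square$$

**Claim A.4.** *For this $x$, we have $\Gamma_{Q,i,j}=XQ_{ij}X^\top$ for all $Q,i,j$.*

*Proof.* Let $E=XQ_{ij}X^\top-\Gamma_{Q,i,j}$. By condition (b) and Claim A.3, $G_\alpha EG_\beta^\top=0$ whenever $\alpha,\beta\in U$ are neighbors. Each $\alpha\in U$ has at least $r_0$ neighbors in $U$, so decoding on the right gives $G_\alpha E=0$. Since $|U|\ge r_0$, decoding on the left gives $E=0$. $\square$

By (5), (6) and Claim A.4,
$$x^\top Jx=\tau,\qquad\sum_ix_i^2=s,\qquad\Big(\sum_ix_i\Big)^2=s^2.$$
Replacing $x$ by $-x$ preserves all three equations, so we may assume that $\sum_ix_i=s$. Then $\sum_ix_i(x_i-1)=0$. Every term is nonnegative because $x_i$ is an integer, so every term is zero. Hence $x\in\{0,1\}^N$, and $x$ solves the equation. $\blacksquare$
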